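\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bt}{\mathbf{b}_\theta}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Capillary Alexandrov-Fenchel inequalities]
{A short proof of the Alexandrov-Fenchel inequalities for capillary convex bodies in the half-space}
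\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mei, Wang, Weng and Xia: the Alexandrov-Fenchel inequality for mixed volumes of capillary convex bodies in the half-space, together with its equality case. Starting from the Brunn-Minkowski inequality, we obtain both parts from one lemma of linear algebra. No boundary value problem, elliptic theory or mixed discriminant inequality is involved. The proof covers all contact angles and allows the principal curvatures to vanish. The capillary quermassintegral inequalities follow.
\end{abstract}

\maketitle

\section{Introduction}

Write $\RR^{n+1}_+=\{x_{n+1}>0\}$, let $E_1,\dots,E_{n+1}$ be the coordinate vectors, and put $e=-E_{n+1}$. Consider a compact embedded $C^2$ hypersurface $\Sigma$ with interior in $\RR^{n+1}_+$ and with nonempty boundary in $\p\RR^{n+1}_+$. Together with a region $\wh{\p\Sigma}$ of that hyperplane, it bounds a compact set $\wh\Sigma$. One calls $\Sigma$ \emph{capillary}, with contact angle $\theta\in(0,\pi)$, if its outer unit normal satisfies $\ip{\nu}{e}=-\cos\theta$ along $\p\Sigma$. If moreover $\wh\Sigma$ is convex, it is a \emph{capillary convex body}, and we write $\wh\Sigma\in\K_\theta$. The model is the spherical cap
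\[
\C_\theta=\big\{\xi\in\ol{\RR^{n+1}_+}\ \big|\ |\xi-\cos\theta\, e|=1\big\},\qquad \bt\coloneqq|\wh{\C_\theta}|.
\]
Wang, Weng and Xia \cite{WWX} defined the capillary quermassintegrals by
\[
\V_{0,\theta}(\wh\Sigma)=|\wh\Sigma|,\qquad
\V_{1,\theta}(\wh\Sigma)=\frac1{n+1}\big(|\Sigma|-\cos\theta\,|\wh{\p\Sigma}|\big),
\]
\[
\V_{k+1,\theta}(\wh\Sigma)=\frac1{n+1}\Big(\int_\Sigma H_k\,dA-\frac{\cos\theta\sin^k\theta}{n}\int_{\p\Sigma}H^{\p\Sigma}_{k-1}\,ds\Big),\qquad 1\le k\le n,
\]
where $H_j$ and $H_j^{\p\Sigma}$ denote the normalized mean curvatures of $\Sigma\subset\RR^{n+1}$ and of $\p\Sigma\subset\RR^n$. They conjectured that, for $n\ge2$, every $\wh\Sigma\in\K_\theta$ satisfies
\begin{equation}\label{quer}
\frac{\V_{k,\theta}(\wh\Sigma)}{\bt}\ge\Big(\frac{\V_{l,\theta}(\wh\Sigma)}{\bt}\Big)^{\frac{n+1-k}{n+1-l}},\qquad 0\le l<k\le n,
\end{equation}
with equality only for caps.

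For $\theta\le\pi/2$, curvature flows gave the case $k=n$ in \cite{WWX} and all cases in the work of Hu, Wei, Yang and Zhou \cite{HWYZ}. Mei, Wang, Weng and Xia \cite{MWWX} settled the conjecture for every angle. They recognized the $\V_{k,\theta}$ as mixed volumes and proved the two theorems below. In the first, $V$ is the mixed volume. The \emph{capillary support function} of $\wh\Sigma$ is the function $\xi\mapsto\max_{x\in\wh\Sigma}\ip{x}{\xi-\cos\theta\,e}$ on $\C_\theta$.

\begin{thm}\label{thm1}
Let $\theta\in(0,\pi)$ and $K_1,\dots,K_{n+1}\in\K_\theta$. Then
\begin{equation}\label{AF}
V^2(K_1,K_2,K_3,\dots,K_{n+1})\ge V(K_1,K_1,K_3,\dots,K_{n+1})\,V(K_2,K_2,K_3,\dots,K_{n+1}).
\end{equation}
Equality holds if and only if the capillary support functions $h_1,h_2$ of $K_1,K_2$ satisfy
\begin{equation}\label{eqcase}
h_1=ah_2+\sum_{i=1}^na_i\ip{\cdot}{E_i}\quad\text{on }\C_\theta
\end{equation}
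for some $a,a_1,\dots,a_n\in\RR$. In that case $K_1$ is a horizontal translate of a dilate of $K_2$.
\end{thm}

\begin{thm}\label{thm2}
Inequality \eqref{quer} holds for all $\theta\in(0,\pi)$ and $\wh\Sigma\in\K_\theta$. It is strict unless $\Sigma$ is a spherical cap, and for caps it is an equality.
\end{thm}

As observed in \cite{MWWX}, \eqref{AF} is an instance of the classical Alexandrov-Fenchel inequality, and the real question is the equality case. Capillary bodies have an edge, so the known rigidity for smooth bodies \cite[Theorem 7.6.8]{Sch} does not cover them. The proof in \cite{MWWX} parametrizes the bodies by their Gauss maps and develops mixed volumes for functions with a Robin boundary condition. It then adapts the Bochner method of Shenfeld and van Handel \cite{SvH1}, which requires the spectral theory of an elliptic Robin problem and Alexandrov's mixed discriminant inequality with its equality case. Gao and Li \cite{GL} extended this framework to anisotropic capillary bodies. For general bodies, the equality problem was solved in \cite{SvH2} for polytopes, and a complete solution appears in the recent preprint of Xiong and Zou \cite{XZ}. Those results also rest on spectral theory or on a long analysis of polytopes.

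In this paper we prove Theorems \ref{thm1} and \ref{thm2} without any of these tools. We assume only the Brunn-Minkowski inequality and the basic properties of mixed volumes listed in Section \ref{sec2.2}. Equality in \eqref{AF} means that a certain difference $g$ of support functions lies in the kernel of $V(\cdot,\cdot,K_3,\dots,K_{n+1})$. By Lemma \ref{kernel}, $g$ stays in the kernel when a reference body $K_j$ is replaced by a Minkowski summand. We may therefore add to each reference body a small smooth bump $\phi$ \emph{away from the edge}. This gives $V(g,\phi,\dots,\phi)=0$, which forces $g$ to be linear on the cap. The same lemma, applied to the facets of a polytope, proves the inequality itself. Since no Gauss map is inverted, we do not need the positive curvature used in \cite{MWWX}.

Several ingredients are not new. Lemma \ref{kernel} is an abstract form of a step in Alexandrov's first proof of his inequality \cite{Ale}. It was stated for Hessians of polynomials by Br\"and\'en and Huh \cite{BH}, and a similar splitting is used in \cite[Lemma 3.3]{XZ}. Our proof of Theorem \ref{hyp} is Alexandrov's continuity argument, shortened by showing only that the kernel is constant, without computing it. The idea of carrying equality from one system of reference bodies to another is due to Schneider; see \cite{Sch90} and \cite[Section 7.6]{Sch}. Our contribution is to localize this idea inside the spherical cap, where the boundary plays no part, and to derive the whole theorem from the one lemma.

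\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec2} describes the faces and perturbations of capillary convex bodies, and expresses the quermassintegrals as mixed volumes. Section \ref{sec3} contains the algebraic lemma, its two applications, and the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{Capillary convex bodies and their mixed volumes}\label{sec2}

\subsection{Faces and support functions}\label{sec2.1}

Convex bodies are compact and have nonempty interior. The support function $h_K(u)=\max_{x\in K}\ip xu$ and the face $F(K,u)=\{x\in K\mid\ip xu=h_K(u)\}$ are both additive under Minkowski sums. We identify a function on the unit sphere with its $1$-homogeneous extension. For smooth $\phi$, let $A[\phi]=\nabla^2\phi+\phi\sigma$, where $\sigma$ is the round metric. This is the Euclidean Hessian of the extension, restricted to the tangent space of the sphere. Put
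\[
U=\{u\in\Sp^n\mid u_{n+1}>\cos\theta\},\qquad\text{so that}\quad \C_\theta=\ol U+\cos\theta\,e .
\]
The set $\Sp^n\setminus\ol U$ consists exactly of $e$ and the directions of the vectors $v+se$ with $v\in\p U$ and $s>0$.

\begin{lem}\label{faces}
Let $K=\wh\Sigma\in\K_\theta$.
\begin{enumerate}
\item We have $h_K(e)=0$, and $h_K(v+se)=h_K(v)$ for $v\in\p U$ and $s>0$. If $u\in\Sp^n\setminus\ol U$, then $F(K,u)\subset\wh{\p\Sigma}$.
\item We have $\nu(\Sigma)\subset\ol U$, and $F(K,u)=\nu^{-1}(u)$ for $u\in\ol U$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $h_K(e)=0$ and $F(K,e)=\wh{\p\Sigma}$. Along $\p\Sigma$ we have $\nu=\sin\theta\,\bar\nu+\cos\theta\,E_{n+1}$, where $\bar\nu$ is the outer unit normal of the convex body $\wh{\p\Sigma}\subset\RR^n$. Since $\bar\nu$ takes every value in $\Sp^{n-1}$, each $v\in\p U$ equals $\nu(x)$ for some $x\in\p\Sigma$. For $y\in K$,
\[
\ip{y}{v+se}\le h_K(v)-sy_{n+1},
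\]
with equality at $y=x$, where $x_{n+1}=0$. This gives (1), and (1) gives $\nu(\Sigma)\subset\ol U$.

The only outer unit normal of $K$ is $\nu$ at an interior point of $\Sigma$, and $e$ at an interior point of $\wh{\p\Sigma}$. At $x\in\p\Sigma$ the outer normals are the nonnegative combinations of $\nu(x)\in\p U$ and $e$. Among these, only $\nu(x)$ belongs to $\ol U$. This proves (2).
\end{proof}

\begin{lem}\label{bump}
Let $K=\wh\Sigma\in\K_\theta$, and let $\phi\in C_c^\infty(U)$ be extended by zero to $\Sp^n$. For all small $|t|$, the function $h_K+t\phi$ is the support function of a convex body.
\end{lem}

\begin{proof}
Choose an open set $\omega\supset\supp\phi$ with $\ol\omega\subset U$. The compact set $Z=\nu^{-1}(\ol\omega)$ does not meet $\p\Sigma$, so $\p K$ is $C^2$ near $Z$. Hence there is $r>0$ such that, for each $x\in Z$, the ball of radius $r$ centered at $x-r\nu(x)$ lies in $K$. Thus
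\[
h_K(w)\ge\max_{x\in Z}\ip{x-r\nu(x)}{w}+r|w|\qquad\text{for all }w\in\RR^{n+1}.
\]
By Lemma \ref{faces}(2), equality holds for $w\in\omega$: take $x\in F(K,w)$. For small $|t|$ we have $r\sigma+tA[\phi]>0$, so $r|\cdot|+t\phi$ is convex. Therefore $h_K+t\phi$ agrees with a convex function on the open cone over $\omega$. Off the closed cone over $\supp\phi$ it agrees with $h_K$. So it is locally convex on $\RR^{n+1}\setminus\{0\}$, and by continuity it is convex. Being $1$-homogeneous, it is the support function of a compact convex set. This set is close to $K$ for small $|t|$, so it has interior points.
\end{proof}

\subsection{Mixed volumes and quermassintegrals}\label{sec2.2}

We recall four standard facts about convex bodies in $\RR^d$; see \cite[Sections 2.4, 4.2, 5.1--5.3 and 7.1]{Sch}. Let $\D$ be the vector space of differences of support functions. It contains the smooth functions on $\Sp^{d-1}$. Inside mixed volumes we write $K$ for $h_K$, and $K[j]$ for $j$ copies of $K$.

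\smallskip
\noindent(F1) The mixed volume is a symmetric multilinear form $V$ on $\D^d$ with $V(K[d])=|K|$. It vanishes if one argument is a linear function. On convex bodies it is positive, and continuous in the Hausdorff metric.

\smallskip
\noindent(F2) For convex bodies $K_2,\dots,K_d$ there is a measure $S\ge0$ on $\Sp^{d-1}$, the mixed area measure, such that
\[
V(f,K_2,\dots,K_d)=\frac1d\int f\,dS,\qquad S(\{u\})=V'\big(F(K_2,u),\dots,F(K_d,u)\big).
\]
Here $f\in\D$, and $V'$ is the mixed volume in $u^\perp$. For a convex body $L$ and a smooth function $\phi$,
\begin{equation}\label{reps}
V(f,L[d-1])=\frac1d\int_{\p L}f(\nu_L)\,dA,\qquad
V(f,\phi[d-1])=\frac1d\int_{\Sp^{d-1}}f\det A[\phi]\,d\sigma .
\end{equation}
(The second formula is usually stated for $A[\phi]>0$. Apply it to $\phi+\lambda$ for large $\lambda$; both sides are polynomials in $\lambda$.)

\smallskip
\noindent(F3) Finitely many convex bodies can be approximated simultaneously by simple polytopes with a common normal fan \cite[Theorem 2.4.15]{Sch}. Let $u_1,\dots,u_N$ be the unit facet normals of such a fan. The polytopes $P$ with this fan are parametrized by the vectors $x=(h_P(u_i))_{i=1}^N$. These vectors fill an open convex cone $\Omega\subset\RR^N$, in which addition corresponds to Minkowski addition. The mixed area measures of these polytopes are concentrated on $\{u_1,\dots,u_N\}$.

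\smallskip
\noindent(F4) (Brunn-Minkowski) The function $t\mapsto|(1-t)K+tL|^{1/d}$ is concave on $[0,1]$.

\smallskip
The next identity is from \cite{MWWX}. We derive it directly from Steiner's formula.

\begin{prop}\label{quermixed}
For $K=\wh\Sigma\in\K_\theta$, $C=\wh{\C_\theta}$ and $0\le k\le n+1$,
\[
\V_{k,\theta}(K)=V(K[n+1-k],C[k]).
\]
\end{prop}

\begin{proof}
The case $k=0$ is clear. Let $L=K+tC$ with $t>0$, and apply Lemma \ref{faces} to $K$ and $C$. The faces of $L$ with normal outside $\ol U$ lie in $\p\RR^{n+1}_+$. They make up $F(L,e)=\wh{\p\Sigma}+t\sin\theta\,\mathbb B^n$, where $\mathbb B^n$ is the unit ball of $\RR^n$. The faces with normal in $\ol U$ make up
\[
\Sigma_t=\{x+t\nu(x)+t\cos\theta\,e\mid x\in\Sigma\}.
\]
This is a translate of an outer parallel hypersurface of $\Sigma$, and it meets $\p\RR^{n+1}_+$ only along its boundary. The support function of $C-\cos\theta\,e$ equals $1$ on $\ol U$ and $-\cos\theta$ at $e$. So translation invariance and \eqref{reps} give
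\[
(n+1)V(C,L[n])=|\Sigma_t|-\cos\theta\,\big|\wh{\p\Sigma}+t\sin\theta\,\mathbb B^n\big|.
\]
By Steiner's formulas,
\[
|\Sigma_t|=\sum_{k=0}^n\binom nkt^k\int_\Sigma H_k\,dA,\qquad
\big|\wh{\p\Sigma}+\rho\,\mathbb B^n\big|=|\wh{\p\Sigma}|+\sum_{k=1}^n\binom nk\frac{\rho^k}{n}\int_{\p\Sigma}H_{k-1}^{\p\Sigma}\,ds .
\]
Hence $V(C,L[n])=\sum_{k=0}^n\binom nkt^k\,\V_{k+1,\theta}(K)$. Expand the left side by multilinearity and compare coefficients.
\end{proof}

\section{The Alexandrov-Fenchel inequalities and their equality case}\label{sec3}

Call a symmetric bilinear form $B$ on a real vector space \emph{hyperbolic} if it is not positive definite on any two-dimensional subspace. This property is preserved under pullback by linear maps. Write $\ker B=\{g\mid B(g,\cdot)=0\}$.

\begin{lem}\label{kernel}\leavevmode
\begin{enumerate}
\item Let $B$ be hyperbolic, $B(c,c)>0$ and $B(g,c)=0$. Then $B(g,g)\le0$, with equality if and only if $g\in\ker B$.
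\item Let $T$ be a symmetric trilinear form, and write $T_x=T(\cdot,\cdot,x)$. Let $c=\sum_{i=1}^m\lambda_ib_i$ with all $\lambda_i>0$. If each $T_{b_i}$ is hyperbolic and $T_{b_i}(c,c)>0$, then
\[
\ker T_c=\bigcap_{i=1}^m\ker T_{b_i}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $B(g,g)>0$, then $B$ is positive definite on the plane spanned by $c$ and $g$. So $B$ is negative semidefinite on the hyperplane $c^\perp=\ker B(c,\cdot)$. If $B(g,g)=0$, the Cauchy-Schwarz inequality on $c^\perp$ shows that $B(g,\cdot)$ vanishes on $c^\perp$. It also vanishes at $c$, and hence everywhere.

(2) The inclusion $\supset$ is clear. Let $g\in\ker T_c$. Then $T_{b_i}(g,c)=T_c(g,b_i)=0$, so $T_{b_i}(g,g)\le0$ by (1). But $\sum_i\lambda_iT_{b_i}(g,g)=T_c(g,g)=0$. So every term vanishes, and $g\in\ker T_{b_i}$ by (1).
\end{proof}

The first application is the classical Alexandrov-Fenchel theorem. A reader who accepts it may skip the proof.

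\begin{thm}\label{hyp}
For $d\ge2$ and convex bodies $K_3,\dots,K_d\subset\RR^d$, the form $V(\cdot,\cdot,K_3,\dots,K_d)$ is hyperbolic on $\D$.
\end{thm}

\begin{proof}
Positive definiteness on the span of two functions in $\D$ involves finitely many bodies, and it persists when these are slightly changed. So we may work with the polytopes of (F3). The map $x\mapsto h_P$ extends linearly from $\Omega$ to $\RR^N$, and we regard $V$ as a form on $\RR^N$. It suffices to show that
\[
B=V(\cdot,\cdot,c_3,\dots,c_d)
\]
is hyperbolic on $\RR^N$ for $c_j\in\Omega$. After translating the polytopes, we may assume that the $c_j$ lie in the convex set $\Omega_+=\Omega\cap(0,\infty)^N$.

Suppose first that all $c_j$ equal one vector $c\in\Omega_+$; when $d=2$, choose any $c\in\Omega_+$. Let $x\in\RR^N$ satisfy $B(x,c)=0$, and put $p(t)=V((c+tx)[d])$. By (F4), $p^{1/d}$ is concave near $0$. Since $p'(0)=0$, we get $d(d-1)B(x,x)=p''(0)\le0$. So $B$ is negative semidefinite on a hyperplane, and hence hyperbolic. This settles $d=2$.

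Now let $d\ge3$, and assume the theorem in dimension $d-1$. Put $T=V(\cdot,\cdot,\cdot,c_4,\dots,c_d)$, and let $b_1,\dots,b_N$ be the standard basis of $\RR^N$. The map that sends $x\in\Omega$ to the support function of the facet $F(P,u_i)$, restricted to $u_i^\perp$, extends to a linear map $F_i$ on $\RR^N$. By (F2), (F3) and multilinearity,
\[
T_{b_i}(x,y)=\frac1d\,V'(F_ix,F_iy,F_ic_4,\dots,F_ic_d).
\]
So $T_{b_i}$ is hyperbolic by the induction hypothesis, and $T_{b_i}(c_3,c_3)>0$. Since $c_3$ has positive coordinates, Lemma \ref{kernel}(2) gives $\ker B=\bigcap_i\ker T_{b_i}$, which does not depend on $c_3\in\Omega_+$. A continuous path of symmetric matrices of constant rank has a constant number of positive eigenvalues. Hence this number does not change when $c_3$ moves in $\Omega_+$. By symmetry the same holds for each $c_j$. Moving the $c_j$ to a common point, one at a time, we return to the first case.
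\end{proof}

The second application gives the rigidity.

\begin{thm}\label{rigid}
Let $K_3,\dots,K_{n+1}\in\K_\theta$, and let $g\in\D$ lie in the kernel of the form $V(\cdot,\cdot,K_3,\dots,K_{n+1})$. Then $g$ agrees on $\ol U$ with a linear function.
\end{thm}

\begin{proof}
\emph{Step 1. For every $\phi\in C_c^\infty(U)$,}
\begin{equation}\label{weak}
\int_{\Sp^n}g\det A[\phi]\,d\sigma=0 .
\end{equation}
Put $c_j=h_{K_j}$. By Lemma \ref{bump}, all the functions $c_j\pm t\phi$ are support functions of convex bodies for small $|t|$. Apply Lemma \ref{kernel}(2) to
\[
T=V(\cdot,\cdot,\cdot,c_4,\dots,c_{n+1}),\qquad c_3=\tfrac12(c_3+t\phi)+\tfrac12(c_3-t\phi).
\]
Its hypotheses hold by Theorem \ref{hyp} and (F1). So $g$ stays in the kernel when $c_3$ is replaced by $c_3+t\phi$. Replacing $c_4,\dots,c_{n+1}$ in turn in the same way, we obtain
\[
V(g,\phi,c_3+t\phi,\dots,c_{n+1}+t\phi)=0\qquad\text{for all small }|t|.
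\]
(For $n=1$ there is nothing to replace.) The coefficient of $t^{n-1}$ is $V(g,\phi[n])$, so \eqref{weak} follows from \eqref{reps}.

\smallskip
\emph{Step 2. The function $g$ is linear near each $u_0\in U$.}
For this step, use orthonormal coordinates in which $u_0=(0,1)\in\RR^n\times\RR$. Take a ball $O\subset\RR^n$ about $0$ such that the direction of $(y,1)$ lies in $U$ for all $y\in O$, and put $G(y)=g(y,1)$. Each $\varphi\in C_c^\infty(O)$ has the form $\phi(\cdot,1)$ with $\phi\in C_c^\infty(U)$. With $\rho=|(y,1)|$ and $u=(y,1)/\rho$, the usual formulas for central projection read
\[
G(y)=\rho\,g(u),\qquad \det D^2\varphi(y)=\rho^{-n-2}\det A[\phi](u),\qquad d\sigma=\rho^{-n-1}dy .
\]
Thus \eqref{weak} becomes $\int_OG\det D^2\varphi\,dy=0$.

Given $\psi\in C_c^\infty(O)$ and a unit vector $w\in\RR^n$, choose $q\in C_c^\infty(O)$ equal to $\frac12(|y|^2-\ip yw^2)$ near $\supp\psi$. There the cofactor matrix of $D^2q$ is $w\otimes w$, so
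\[
0=\frac{d}{dt}\Big|_{t=0}\int_OG\det D^2(q+t\psi)\,dy=\int_OG\,\p_w^2\psi\,dy .
\]
Hence the distributional Hessian of the continuous function $G$ vanishes, and $G$ is affine. By homogeneity, $g$ is linear near $u_0$. Since $U$ is connected, a single linear function works on all of $U$, and by continuity on $\ol U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Put
\[
B=V(\cdot,\cdot,K_3,\dots,K_{n+1}),\qquad a=\frac{B(K_1,K_2)}{B(K_2,K_2)}>0,\qquad g=h_{K_1}-ah_{K_2}.
\]
Then $B(g,K_2)=0$ and
\[
B(g,g)=B(K_1,K_1)-\frac{B(K_1,K_2)^2}{B(K_2,K_2)} .
\]
By Theorem \ref{hyp} and Lemma \ref{kernel}(1), inequality \eqref{AF} holds, with equality if and only if $g\in\ker B$.

Suppose that equality holds. Theorem \ref{rigid} gives $z\in\RR^{n+1}$ such that $f=g-\ip z\cdot$ vanishes on $\ol U$. By Lemma \ref{faces}(1),
\begin{equation}\label{below}
f(e)=z_{n+1},\qquad f(v+se)=sz_{n+1}\quad(v\in\p U,\ s>0).
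\end{equation}
In particular $f$ does not change sign. The mixed area measure $S$ of $K_2,\dots,K_{n+1}$ has an atom at $e$, by (F2), because the faces $F(K_j,e)$ are $n$-dimensional. Since
\[
\int f\,dS=(n+1)B(g,K_2)=0,
\]
we must have $z_{n+1}=0$, and then $f\equiv0$ by \eqref{below}. So $K_1=aK_2+z$ with $z$ horizontal. This gives \eqref{eqcase}, because $\ip{z}{\xi-\cos\theta\,e}=\ip z\xi$.

Conversely, suppose that \eqref{eqcase} holds for some real constants $a,a_i$, and put $z=\sum_{i=1}^n a_iE_i$. Then $h_{K_1}=ah_{K_2}+\ip z\cdot$ on $\ol U$, and hence everywhere by Lemma \ref{faces}(1). By (F1), both sides of \eqref{AF} equal $a^2B(K_2,K_2)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $K=\wh\Sigma$, $C=\wh{\C_\theta}$ and $\alpha_j=\log(\V_{j,\theta}(K)/\bt)$ for $0\le j\le n+1$. By Proposition \ref{quermixed}, these numbers are well defined and $\alpha_{n+1}=0$. If $\Sigma$ is a cap of radius $r$, then $\alpha_j=(n+1-j)\log r$, and \eqref{quer} is an equality.

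Otherwise, apply Theorem \ref{thm1} to the pair $K,C$ with reference bodies $K[n-j],C[j-1]$. This gives $2\alpha_j>\alpha_{j-1}+\alpha_{j+1}$ for $1\le j\le n$. The sequence is thus strictly concave, so for $0\le l<k\le n$,
\[
\alpha_k>\frac{n+1-k}{n+1-l}\,\alpha_l+\frac{k-l}{n+1-l}\,\alpha_{n+1}=\frac{n+1-k}{n+1-l}\,\alpha_l .
\]
This is \eqref{quer} with strict inequality.
\end{proof}

\begin{rem}
In \cite[Section 3]{MWWX}, Theorem \ref{thm1} is also stated with $h_1$ replaced by any $C^2$ function satisfying the Robin condition, the other bodies having positive curvature. Adding a large multiple of $h_2$ to that function changes neither the deficit in \eqref{AF} nor the condition \eqref{eqcase}. So this version reduces to Theorem \ref{thm1} through the correspondence between functions and bodies in \cite[Section 2]{MWWX}. That correspondence is not used in the proofs above.
\end{rem}

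\end{document}
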